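\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\Cl}{\mathcal C}

\begin{document}
\title[Gabor orthonormal bases of the unit cube]{The Gabor orthonormal bases of the unit cube\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $d$, the sets $\Lambda\subset\R^{2d}$ along which the time-frequency shifts of $\chi_{[0,1]^d}$ form an orthonormal basis of $L^2(\R^d)$. Gabardo, Lai and Wang solved this problem for $d\le2$ and left it open for $d\ge3$. We give an inductive construction which produces each such set exactly once. Its inductive step applies to every window of the form $\chi_{[0,1]}\otimes h$. We also show that these sets are precisely the tiling sets of one explicit curved tile, with no orthogonality assumption, and we characterize them by an integrality condition of Keller type. From this we obtain an explicit list for $d=3$, where a new kind of basis appears, and the list of all lattice solutions in every dimension.
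\end{abstract}

\maketitle

\section{Introduction}

For $g\in L^2(\R^d)$ and a point $z=(t,\lambda)$ of the time-frequency space $\R^d\times\R^d$, put $\pi(z)g(x)=e^{2\pi i\langle\lambda,x\rangle}g(x-t)$. The Gabor system with window $g$ and countable time-frequency set $\Lambda\subset\R^{2d}$ is the family
\[
\G(g,\Lambda)=\{\pi(z)g: z\in\Lambda\}.
\]
We refer to \cite{G} for the general theory. We call $\Lambda$ \emph{admissible for $g$} if $\G(g,\Lambda)$ is an orthonormal basis of $L^2(\R^d)$. Our subject is the window $g_d=\chi_{[0,1]^d}$, and the word \emph{admissible} on its own refers to this window.

\medskip

The corresponding question for exponentials has a geometric answer. Call $T\subset\R^N$ a \emph{tiling set} for $K$ if the sets $t+K$, $t\in T$, partition $\R^N$. When $K=[0,1)^N$ we speak of a \emph{cube tiling set}. Lagarias, Reeds and Wang \cite{LRW}, and Iosevich and Pedersen \cite{IP}, proved that the exponentials with frequencies in $T$ form an orthonormal basis of $L^2([0,1]^d)$ exactly when $T$ is a cube tiling set. It follows that
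\[
\Lambda=\bigcup_{t\in\mathcal J}\{t\}\times\Lambda_t
\]
is admissible whenever $\mathcal J$ and all the $\Lambda_t$ are cube tiling sets in $\R^d$. Such sets are called \emph{standard}.

Gabardo, Lai and Wang \cite{GLW} set out to find all admissible sets. They proved that $\Lambda$ is admissible if and only if $\G(g_d,\Lambda)$ is orthogonal and $\Lambda$ is a cube tiling set in $\R^{2d}$. For $d=1$ they showed that only the standard sets
\begin{equation}\label{one}
\{(m+a,\ n+b_m): m,n\in\Z\},\qquad a,b_m\in[0,1),
\end{equation}
occur. For $d\ge2$ they introduced the \emph{pseudo-standard} sets, which are formed by taking an admissible set in some of the variables and placing over each of its points an admissible set in the others. Their main result, \cite[Theorem 1.4]{GLW}, lists all admissible sets for $d=2$. For $d\ge3$ they obtained a description only under the hypothesis that a projection of $\Lambda$ is a cube tiling set \cite[Theorem 3.6]{GLW}. Later papers treat unions of two intervals \cite{AAK}, product sets $\Lambda$ \cite{DL}, block triangular lattices \cite{LM}, and compactly supported windows along lattices in $\R^2$ \cite{L}. As far as we know, the problem for the cube has remained open for every $d\ge3$.

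\medskip

We solve it in all dimensions. It is convenient to group the coordinates of $z\in\R^{2d}$ into \emph{blocks} $z_i=(t_i,\lambda_i)$, $1\le i\le d$. Given a window $h$ and a time-frequency set $\Gamma$, join $w,w'\in\Gamma$ by an edge when $\langle\pi(w)h,\pi(w')h\rangle\ne0$. The connected components of this graph will be called the \emph{$h$-components} of $\Gamma$.

\begin{theorem}\label{thA}
Let $d\ge2$, let $h\in L^2(\R^{d-1})$ have norm $1$, and let $g=\chi_{[0,1]}\otimes h$. Choose successively
\begin{enumerate}
\item for each $(m,n)\in\Z^2$, a set $\Gamma_{m,n}\subset\R^{2d-2}$ admissible for $h$;
\item a function $a$ from $\Gamma=\bigcup_{m,n}\Gamma_{m,n}$ to $[0,1)$, constant on each $h$-component of $\Gamma$;
\item for each $m\in\Z$, a function $b_m$ from $\Gamma_m=\bigcup_n\Gamma_{m,n}$ to $[0,1)$, constant on each $h$-component of $\Gamma_m$.
\end{enumerate}
Then
\begin{equation}\label{main}
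\Lambda=\big\{(m+a(w),\ n+b_m(w),\ w):\ m,n\in\Z,\ w\in\Gamma_{m,n}\big\}
\end{equation}
is admissible for $g$. Every set admissible for $g$ arises from exactly one such choice.
\end{theorem}

The sets $\Gamma_{m,n}$ are chosen independently of each other, and the remaining parameters are free numbers, one for each component. So if we start from \eqref{one} and take $h=g_1,g_2,\dots$, we obtain each admissible set in each dimension exactly once. The two extreme cases, where all the $\Gamma_{m,n}$ coincide and where $a$ and the $b_m$ are constant, give pseudo-standard sets.

\medskip

There are also two descriptions which involve no induction. Let
\begin{equation}\label{D}
D=\{(t,\lambda)\in\R^2:\ 0\le t<1,\ \ 0\le\lambda-t^2/2<1\},
\end{equation}
and let $D^d\subset\R^{2d}$ be the product of one copy of $D$ for each block. A \emph{cell} of $\R^N$ is a set $k+[0,1)^N$ with $k\in\Z^N$.

\begin{theorem}\label{thB}
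For $d\ge1$ and $\Lambda\subset\R^{2d}$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\G(g_d,\Lambda)$ is an orthonormal basis of $L^2(\R^d)$.
\item[(ii)] $\Lambda$ is a tiling set for $D^d$.
\item[(iii)] $\Lambda$ has exactly one point in each cell, and for any distinct $(t,\lambda),(t',\lambda')\in\Lambda$ there is an index $i$ such that
\begin{equation}\label{sep}
t_i-t_i'\in\Z\setminus\{0\},\qquad\text{or}\qquad t_i=t_i'\ \text{ and }\ \lambda_i-\lambda_i'\in\Z\setminus\{0\}.
\end{equation}
\end{enumerate}
\end{theorem}

Condition (ii) removes the orthogonality hypothesis from the criterion of \cite{GLW}, and so gives a Gabor counterpart of the theorem of \cite{IP,LRW}. The cube itself cannot serve here, since a tiling of $\R^2$ by shifted rows of squares is in general not of the form \eqref{one}. Condition \eqref{sep} is much stronger than orthogonality, which only requires that $|t_i-t_i'|\ge1$ or $(\lambda_i-\lambda_i')(1-|t_i-t_i'|)\in\Z\setminus\{0\}$ for some $i$.

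\medskip

For $d=3$ we can write the solutions down explicitly. To state the result we allow a block to lose its first variable, or both. For a \emph{type} $r\in\{0,1,2\}^d$, let $X_r=\R^{r_1}\times\dots\times\R^{r_d}$. The $i$th block of $X_r$ has the variables $(t_i,\lambda_i)$ if $r_i=2$, the variable $\lambda_i$ if $r_i=1$, and no variable if $r_i=0$. The first variable of a nonempty block is its \emph{leading variable}, denoted by $\ell_i$. We write $e_i$ for the standard unit vectors.

For $r\in\{0,1,2\}^3$ we define a family $\Cl_r$ of subsets of $X_r$. The only member of $\Cl_{(0,0,0)}$ is the one-point space. For $r\ne0$, the members of $\Cl_r$ are the translates of the following sets.

\begin{itemize}
\item[(A)] \emph{Layered sets.} Choose $i$ with $r_i\ge1$, place a member of $\Cl_{r-e_i}$ in each hyperplane $\ell_i=k$, $k\in\Z$, and take the union.

\item[(B)] \emph{Interlocked sets}, defined only when all $r_i\ge1$. Put $r'=r-(1,1,1)$ and write the points of $X_r$ as $(\ell,\xi)$, with $\ell=(\ell_1,\ell_2,\ell_3)$ and $\xi\in X_{r'}=\R^s$. Choose $F_m\in\Cl_{r'}$ for each $m\in\Z^3$. Choose $\alpha:\Z^3\times\R^s\to[0,1)^3$ such that
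\begin{itemize}
\item[--] $\alpha_i$ does not depend on the variables of the $i$th block;
\item[--] at each point at most one of $\alpha_1,\alpha_2,\alpha_3$ is nonzero;
\item[--] $\alpha(m,\cdot)$ is constant on each cube $\xi+[0,1)^s$, $\xi\in F_m$.
\end{itemize}
Take the set $\{(m+\alpha(m,\xi),\ \xi): m\in\Z^3,\ \xi\in F_m\}$.
\end{itemize}

\begin{theorem}\label{thC}
$\G(\chi_{[0,1]^3},\Lambda)$ is an orthonormal basis of $L^2(\R^3)$ if and only if $\Lambda\in\Cl_{(2,2,2)}$.
\end{theorem}

The proof shows also that $\Cl_{(2,2,0)}$, which is generated by (A) alone, is the family of admissible sets for $d=2$. This is the classification of \cite{GLW}. Likewise $\Cl_{(1,1,1)}$ is the family of cube tiling sets of $\R^3$, whose non-layered members are described in \cite{Ly}. Rule (B) produces bases which are neither standard, nor pseudo-standard, nor a mixture of the two (Example \ref{ex}).

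For $d\ge4$ our classification is the one in Theorems \ref{thA} and \ref{thB}. We do not give a finite list of formulas. Because of the standard sets, such a list would have to include all cube tilings of $\R^d$. For lattices, however, there is a closed form in every dimension.

\begin{theorem}\label{thD}
A lattice $\Lambda\subset\R^{2d}$ is admissible if and only if the $2d$ coordinates can be ordered so that $t_i$ precedes $\lambda_i$ for each $i$ and, in this order, $\Lambda=M\Z^{2d}$ with $M$ lower triangular with ones on the diagonal.
\end{theorem}

Two more consequences are proved below. The possible arrangements of time shifts are parametrized by the cube tilings of $\R^d$ (Corollary \ref{time}), and the Gabor analogue of Keller's conjecture holds exactly when $d\le7$ (Corollary \ref{twin}).

\medskip

We use the method of orthogonal packing regions, which was introduced in \cite{LRW} and adapted to Gabor systems in \cite{GLW}. The new observation is that, for the window $g_1$, the unit square can be bent and still remain a packing region. The bent square $D$ is rigid enough to force the whole structure of $\Lambda$.

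Section 2 establishes these two properties of $D$. Theorems \ref{thA}, \ref{thB} and \ref{thD} are proved in Section 3, and Theorem \ref{thC} in Section 4.

\section{Preliminaries}

Write $V_gf(z)=\langle f,\pi(z)g\rangle$ and $\delta_\Lambda=\sum_{z\in\Lambda}\delta_z$. We use the standard identities \cite{G}
\begin{equation}\label{moyal}
\int|V_gf(z)|^2\,dz=\|f\|^2\|g\|^2,\qquad |\langle\pi(z)g,\pi(z')g\rangle|=|V_gg(z-z')|.
\end{equation}
We have $V_{g_d}g_d(z)=\prod_iV_{g_1}g_1(z_i)$. For $|t|<1$ we have $|V_{g_1}g_1(t,\lambda)|=|\int_0^{1-|t|}e^{2\pi i\lambda x}dx|$, and so
\begin{equation}\label{zero}
V_{g_1}g_1(t,\lambda)=0\iff |t|\ge1\ \text{ or }\ \lambda(1-|t|)\in\Z\setminus\{0\}.
\end{equation}
The following result lets us pass from one packing to another.

\begin{theorem}[{\cite[Theorem 2.1]{GLW}}]\label{transfer}
Let $\mu$ be a positive Borel measure on $\R^N$, and let $F,G$ be nonnegative functions of integral $1$ with $F*\mu\le1$ and $G*\mu\le1$ a.e. If one of $F*\mu$ and $G*\mu$ equals $1$ a.e., then so does the other.
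\end{theorem}

For a $1$-Lipschitz function $\phi:[0,1]\to\R$, let
\[
P_\phi=\{(t,\lambda):\ 0\le t<1,\ \ 0\le\lambda-\phi(t)<1\}.
\]
This set has area $1$. It is the unit square for $\phi=0$, and it is $D$ for $\phi(t)=t^2/2$.

\begin{Lem}\label{bend}
$V_{g_1}g_1$ has no zero in $P_\phi-P_\phi$.
\end{Lem}

\begin{proof}
If $(t,\lambda)\in P_\phi-P_\phi$, then $|t|<1$ and $|\lambda|<1+|t|$. Hence $|\lambda|(1-|t|)<1-t^2\le1$, and \eqref{zero} applies.
\end{proof}

For our half-open tiles, null sets cause no difficulty.

\begin{Lem}\label{exact}
Let $K$ be a finite product of sets of the form $P_\phi$ or $[0,1)$. If $\chi_K*\delta_\Lambda=1$ a.e., then $\Lambda$ is a tiling set for $K$.
\end{Lem}

\begin{proof}
The translates of $K$ by $\Lambda$ are disjoint up to null sets, so $\Lambda$ is locally finite. Let $U$ be the open cone of vectors which have positive coordinates and satisfy $\lambda>t$ in each planar factor. A small step in a direction of $U$ increases every coordinate, and also $\lambda-\phi(t)$ when $0\le t<1$. Thus for each $y$ we have $\chi_K(y+u)=\chi_K(y)$ for all small $u\in U$. By local finiteness, the value of $\chi_K*\delta_\Lambda$ at any point is also taken on a nonempty open set. That value is therefore $1$.
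\end{proof}

The next statement is \cite[Theorem 2.3]{GLW} applied to the regions $P_\phi^d$. We include the short proof.

\begin{Prop}\label{crit}
Suppose that $\G(g_d,\Lambda)$ is orthonormal, and let $\phi$ be $1$-Lipschitz. Then $\Lambda$ is admissible if and only if it is a tiling set for $P_\phi^d$.
\end{Prop}

\begin{proof}
Let $F=\chi_{P_\phi^d}$ and $G=|V_{g_d}g_d|^2$. Both have integral $1$, and Lemma \ref{bend} gives $F*\delta_\Lambda\le1$. By Bessel's inequality $G*\delta_\Lambda(x)\le1$, with equality exactly when $\pi(x)g_d$ lies in the closed span of $\G(g_d,\Lambda)$. The vectors $\pi(x)g_d$ depend continuously on $x$, and they span a dense subspace by \eqref{moyal}. So $\Lambda$ is admissible if and only if $G*\delta_\Lambda=1$ a.e. Now apply Theorem \ref{transfer} and Lemma \ref{exact}.
\end{proof}

The curvature of $D$ enters through the following lemma. We write $\mu(z)$ for $\mu(\{z\})$.

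\begin{Lem}\label{rigid}
Let $\mu$ be a positive measure on $\R^2$, carried by a countable set, with $\chi_D*\mu=1$ a.e. Put $\rho(t)=\sum_{0\le b<1}\mu(t,b)$. Then for all $t,\lambda\in\R$,
\[
\mu(t,\lambda+1)=\mu(t,\lambda),\qquad \rho(t+1)=\rho(t),\qquad \sum_{0\le a<1}\rho(a)=1.
\]
In particular, every tiling set for $D$ is of the form \eqref{one}.
\end{Lem}

\begin{proof}
Since $D$ has nonempty interior, $\mu$ is locally finite. Let $\gamma=\{(s,s^2/2):0\le s<1\}$, and let $\sigma$ be the probability measure $ds$ on $\gamma$. In the sense of distributions, $\partial_\lambda\chi_D=\sigma-\sigma*\delta_{(0,1)}$. Differentiating $\chi_D*\mu=1$, we obtain the equality of measures
\[
\sigma*\mu=\sigma*\mu*\delta_{(0,1)}.
\]
Two distinct translates of $\gamma$ have at most one common point, and $\sigma$ has no atoms. Evaluating both sides on $z+\gamma$ therefore gives $\mu(z)=\mu(z-(0,1))$. This is the first identity.

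It follows that every half-open vertical segment of length $1$ over $t$ has mass $\rho(t)$. Hence
\[
\chi_D*\mu(x,\xi)=\sum_{x-1<t\le x}\rho(t).
\]
The right side is right-continuous in $x$, so it equals $1$ everywhere. Its jump at $x$ is $\rho(x)-\rho(x-1)$. This proves the other two identities.

If $\mu=\delta_\Lambda$, then $\rho$ is integer-valued. It is thus the indicator function of one coset $a+\Z$, and the first identity gives \eqref{one}.
\end{proof}

Finally we need a known description of cube tilings. The counting argument in its proof is familiar from the theory of unique sink orientations; see \cite{BDW,SW}.

\begin{Lem}\label{cube}
A set $T\subset\R^N$ is a cube tiling set if and only if it has exactly one point in each cell, and any two of its points differ by a nonzero integer in some coordinate.
\end{Lem}

\begin{proof}
Let $T$ be a cube tiling set. The second property is Keller's theorem \cite{Ke,P}. By the symmetry of the cube and Lemma \ref{exact}, $-T$ is also a cube tiling set. So for $k\in\Z^N$ there is exactly one $z\in T$ with $-k\in-z+[0,1)^N$, which is the first property.

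Conversely, let $T=\{k+\epsilon(k):k\in\Z^N\}$, with $\epsilon(k)\in[0,1)^N$, have both properties. The cubes $z+[0,1)^N$, $z\in T$, are disjoint. Take $x=l+y$ with $l\in\Z^N$ and $y\in[0,1)^N$. For $\eta\in\{0,1\}^N$, let $\theta_j(\eta)=1$ if $\epsilon_j(l-\eta)>y_j$, and $\theta_j(\eta)=0$ otherwise. If $\eta\ne\eta'$, the second property gives a $j$ with $\eta_j\ne\eta_j'$ and $\theta_j(\eta)=\theta_j(\eta')$. So the map $\eta\mapsto\eta+\theta(\eta)\bmod2$ of $\{0,1\}^N$ is injective, hence surjective, and $\theta(\eta)=\eta$ for some $\eta$. This says that $x\in l-\eta+\epsilon(l-\eta)+[0,1)^N$.
\end{proof}

\section{Gabor orthonormal bases}

We begin with the inductive classification. The measures $\mu_f$ below come from the proof of \cite[Proposition 3.7]{GLW}, which shows, when $h=g_{d-1}$, that the sets $\Gamma_{m,n}$ are admissible. Similar slicing results for spectra of product domains are in \cite{GL,K2}. Lemma \ref{rigid} will tell us how the slices fit together.

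\begin{proof}[\bf Proof of Theorem \ref{thA}]
Write $H=L^2(\R^{d-1})$ and $h_w=\pi(w)h$. The basis functions have the form $\pi(z)g_1\otimes h_w$ with $z\in\R^2$ and $w\in\R^{2d-2}$. In each orthogonal sum below, only countably many terms are nonzero.

\medskip

Suppose first that $\Lambda$ is admissible for $g$, and put $\Lambda_z=\{w:(z,w)\in\Lambda\}$. By Lemma \ref{bend}, if $(z,w)$ and $(z',w')$ are distinct points of $\Lambda$, then
\begin{equation}\label{perp}
z-z'\in(D-D)\cup(-1,1)^2\quad\Longrightarrow\quad h_w\perp h_{w'}.
\end{equation}
Let $H_z$ be the closed span of the orthonormal system $\{h_w:w\in\Lambda_z\}$. By \eqref{perp}, the spaces $H_z$ with $z$ in a given cell are mutually orthogonal. In particular we can form
\[
K_t=\bigoplus_{0\le v<1}H_{(t,v)},\qquad t\in\R.
\]

For a unit vector $f\in H$, define a measure on $\R^2$ by
\[
\mu_f=\sum_{(z,w)\in\Lambda}|\langle f,h_w\rangle|^2\,\delta_z.
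\]
Parseval's identity for $\pi(x)g_1\otimes f$ gives $|V_{g_1}g_1|^2*\mu_f(x)=1$ for all $x\in\R^2$. By \eqref{perp}, the vectors $h_w$ indexed by the points $(z,w)\in\Lambda$ with $x-z\in D$ are orthonormal. So Bessel's inequality gives $\chi_D*\mu_f(x)\le1$. Theorem \ref{transfer} now shows that $\chi_D*\mu_f=1$ a.e., and Lemma \ref{rigid} applies to $\mu_f$.

The numbers $\mu_f(z)$ and $\rho(t)$ in that lemma are the squared norms of the projections of $f$ onto $H_z$ and $K_t$. Since $f$ is arbitrary, we conclude that
\begin{equation}\label{spaces}
H_{(t,\lambda+1)}=H_{(t,\lambda)},\qquad K_{t+1}=K_t,\qquad H=\bigoplus_{0\le u<1}K_u.
\end{equation}

Let $\Gamma_{m,n}$ be the union of the sets $\Lambda_{(m+u,n+v)}$ over $u,v\in[0,1)$. By \eqref{perp}, this union is disjoint and $\G(h,\Gamma_{m,n})$ is orthonormal. By \eqref{spaces}, its closed span is $\bigoplus_uK_u=H$. So $\Gamma_{m,n}$ is admissible for $h$.

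If $w\in\Lambda_{(m+u,n+v)}$, then \eqref{spaces} gives
\[
h_w\in K_u\qquad\text{and}\qquad h_w\in L_{m,v}:=\bigoplus_{0\le u'<1}H_{(m+u',v)}.
\]
The spaces $K_u$, $0\le u<1$, are mutually orthogonal. Hence $u=a(w)$ depends only on $w$, and $a(w)=a(w')$ whenever $\langle h_w,h_{w'}\rangle\ne0$. For fixed $m$, the spaces $L_{m,v}$, $0\le v<1$, are also mutually orthogonal. Hence $v=b_m(w)$ depends only on $m$ and $w$, and $b_m$ is constant on the $h$-components of $\Gamma_m$. This proves \eqref{main}.

The data are unique, because in \eqref{main} the integers $m,n$ and the numbers $a(w),b_m(w)$ are the integer and fractional parts of the first two coordinates.

\medskip

Conversely, let the data (1)--(3) be given. For $u,v\in[0,1)$ and $m\in\Z$, put
\begin{align*}
E_u&=\overline{\operatorname{span}}\,\{h_w: w\in\Gamma,\ a(w)=u\},\\
E_{m,u,v}&=\overline{\operatorname{span}}\,\{h_w: w\in\Gamma_m,\ a(w)=u,\ b_m(w)=v\}\subset E_u.
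\end{align*}
By (2), the spaces $E_u$ are mutually orthogonal. By (2) and (3), so are the spaces $E_{m,u,v}$ for fixed $m$. Each vector of the orthonormal basis $\G(h,\Gamma_{m,n})$ lies in one of the latter spaces. It follows that
\[
H=\bigoplus_uE_u,\qquad E_u=\bigoplus_vE_{m,u,v},
\]
and that, for every $n$, the $h_w$ with $w\in\Gamma_{m,n}$, $a(w)=u$ and $b_m(w)=v$ form an orthonormal basis of $E_{m,u,v}$.

The functions $\pi(m+u,n+v)g_1$, $n\in\Z$, form an orthonormal basis of $L^2(I_{m,u})$, where $I_{m,u}=[m+u,m+u+1]$. So the elements of $\G(g,\Lambda)$ with given $m$, $a(w)=u$ and $b_m(w)=v$ form an orthonormal basis of $L^2(I_{m,u})\otimes E_{m,u,v}$. The orthogonal sum of these spaces over $v$ is $L^2(I_{m,u})\otimes E_u$. Summing next over $m$ gives $L^2(\R)\otimes E_u$, and summing over $u$ gives $L^2(\R^d)$.
\end{proof}

We now study tilings by $D^d$. For use in Section 4 we allow any type $r\in\{0,1,2\}^d$ and put
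\[
D_r=D_{r_1}\times\dots\times D_{r_d}\subset X_r,
\]
where $D_2=D$, $D_1=[0,1)$ and $D_0$ is a point. Let $\Lambda$ be a tiling set for $D_r$. If $C\subset\Lambda$ and $C+D_r$ is invariant under translation by $v$, then replacing $C$ by $C+v$ gives another tiling set. We say that we \emph{slide} $C$ by $v$. Pairwise disjoint subsets can be slid simultaneously. We call $C$ an \emph{$i$-cylinder} if $C+D_r$ is invariant under all translations in the $i$th block.

\begin{Lem}\label{cyl}
Let $\Lambda$ be a tiling set for $D_r$, and let $a,b\in\R$.
\begin{enumerate}
\item[(i)] If $r_i\ge1$, then $\{z\in\Lambda:\ell_i(z)\in a+\Z\}$ is an $i$-cylinder.
\item[(ii)] If $r_i=2$ and $C=\{z\in\Lambda: t_i(z)=a,\ \lambda_i(z)\in b+\Z\}$, then $C+D_r$ is invariant under all translations along the $\lambda_i$-axis.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix all variables outside the $i$th block. The tiles $z+D_r$ which meet the resulting fibre partition it into the sets $z_i+D_{r_i}$. These points $z_i$ form a coset of $\Z$ if $r_i=1$. By Lemma \ref{rigid} they form a set \eqref{one} if $r_i=2$. So the tiles in (i) cover either the whole fibre or none of it. The tiles in (ii) cover either exactly the strip $[a,a+1)\times\R$ of the fibre or none of it.
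\end{proof}

The next proof follows the classical proof of Keller's theorem \cite{Ke,P}.

\begin{Prop}\label{keller}
Let $p,q$ be distinct points of a tiling set for $D_r$. Then there is an $i$ such that $p_i\ne q_i$ and the first nonzero coordinate of $p_i-q_i$ is an integer.
\end{Prop}

\begin{proof}
Suppose not. Among all tiling sets and all pairs violating the statement, choose $p,q$ which differ in as few blocks as possible. Take $i$ with $p_i\ne q_i$, and let $v$ be the vector equal to $q_i-p_i$ in the $i$th block and to $0$ elsewhere.

If $\ell_i(p)\ne\ell_i(q)$, then their difference is not an integer. In this case let $C$ be the set in Lemma \ref{cyl}(i) which contains $p$. Otherwise $r_i=2$, $t_i(p)=t_i(q)$ and $\lambda_i(p)-\lambda_i(q)\notin\Z$. In this case let $C$ be the set in Lemma \ref{cyl}(ii) which contains $p$.

In both cases $q\notin C$, and we can slide $C$ by $v$. The tiles $p+v+D_r$ and $q+D_r$ of the new tiling are disjoint, so $p+v\ne q$. This pair still violates the statement, and it differs in fewer blocks. This is a contradiction.
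\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thB}]
Proposition \ref{crit} with $\phi(t)=t^2/2$ shows that (i) implies (ii).

Assume (ii). Proposition \ref{keller} gives \eqref{sep}, so $\G(g_d,\Lambda)$ is orthonormal by \eqref{zero}. Applying Proposition \ref{crit} first with $\phi(t)=t^2/2$ and then with $\phi=0$, we see that $\Lambda$ is a cube tiling set. By Lemma \ref{cube} it has exactly one point in each cell. This proves (iii).

Assume (iii). Then $\G(g_d,\Lambda)$ is orthonormal by \eqref{zero}, and $\Lambda$ is a cube tiling set by Lemma \ref{cube}. Proposition \ref{crit} with $\phi=0$ gives (i).
\end{proof}

For the cube, the components in Theorem \ref{thA} can now be read from the tiles.

\begin{Cor}
Let $\Gamma\subset\R^{2d}$ be a union of admissible sets. Its $g_d$-components are the components of the graph in which $w,w'$ are joined when $w+D^d$ meets $w'+D^d$.
\end{Cor}

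\begin{proof}
By Lemma \ref{bend}, points whose tiles meet lie in the same $g_d$-component. Conversely, let $C$ be a component of the graph in the statement. Take $w\in C$ and $w'\in\Gamma\setminus C$, and admissible sets $\Lambda,\Lambda'\subset\Gamma$ containing $w,w'$ respectively. The tiles indexed by $\Gamma\setminus C$ miss $E=C+D^d$. So the tiles indexed by $\Lambda\cap C$ partition $E$, and those indexed by $\Lambda'\setminus C$ partition its complement. By Theorem \ref{thB}, $(\Lambda\cap C)\cup(\Lambda'\setminus C)$ is admissible. Hence $\pi(w)g_d\perp\pi(w')g_d$.
\end{proof}

It was discovered in \cite{GLW} that the time translates of the cube in a basis may overlap. We can now describe all the ways in which this happens. By Theorem \ref{thB}, every admissible set has the form
\[
\Lambda(a,b)=\{(t,\lambda)=(m+a(m,n),\ n+b(m,n)):\ m,n\in\Z^d\}
\]
for unique maps $a,b:\Z^d\times\Z^d\to[0,1)^d$.

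\begin{Cor}\label{time}
Fix a bijection $\beta:\Z^2\to\Z$. For a map $a:\Z^d\times\Z^d\to[0,1)^d$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda(a,b)$ is admissible for some $b$.
\item[(ii)] $\Lambda(a,0)$ is admissible.
\item[(iii)] The points $(\beta(m_1,n_1),\dots,\beta(m_d,n_d))+a(m,n)$ form a cube tiling set in $\R^d$.
\end{enumerate}
Every cube tiling set in $\R^d$ occurs in {\rm(iii)} for exactly one $a$.
\end{Cor}

\begin{proof}
Consider the following condition: whenever $(m,n)\ne(m',n')$, there is an $i$ with $(m_i,n_i)\ne(m_i',n_i')$ and $a_i(m,n)=a_i(m',n')$. By Theorem \ref{thB}, it follows from (i) and implies (ii). Clearly (ii) implies (i). By Lemma \ref{cube} the condition is equivalent to (iii). The same lemma gives the last assertion.
\end{proof}

Let $S_c(t,\lambda)=(t,\lambda+ct)$. Proposition \ref{crit} with $\phi(t)=-ct$ shows that
\begin{equation}\label{shear}
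\text{if $\Lambda$ is admissible and $0<c<1$, then $S_c\Lambda$ is a cube tiling set.}
\end{equation}
We combine this with the theorem of Haj\'os \cite{H} (see also \cite{K1}). It states that a lattice which is a cube tiling set in $\R^N$ equals $B\Z^N$ in a suitable order of the coordinates, where $B$ is lower triangular with ones on the diagonal.

\begin{proof}[\bf Proof of Theorem \ref{thD}]
Let $\Lambda$ be an admissible lattice. Choose $c\in(0,1)$ such that $-c$ is not a coordinate of any point of $\Lambda$. By \eqref{shear} and the theorem of Haj\'os, $S_c\Lambda=B\Z^{2d}$ in some order of the coordinates, with $B$ as above.

Suppose that $\lambda_i$ precedes $t_i$. Then the column $v$ of $B$ indexed by $t_i$ satisfies $t_i(v)=1$ and $\lambda_i(v)=0$. So the point $S_c^{-1}v\in\Lambda$ has $\lambda_i$-coordinate $-c$, a contradiction. Thus $t_i$ precedes $\lambda_i$ for all $i$. In this order $S_c^{-1}$ is lower triangular with ones on the diagonal, and hence so is $M=S_c^{-1}B$.

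Conversely, let $\Lambda=M\Z^{2d}$ be as in the theorem. Solving for the coordinates one at a time, we see that $\Lambda$ has exactly one point in each cell. The first nonzero coordinate of a nonzero vector of $\Lambda$ is an integer. If this coordinate is $\lambda_i$, then the $t_i$-coordinate is $0$. So \eqref{sep} holds, and Theorem \ref{thB} applies.
\end{proof}

Keller conjectured that every cube tiling set in $\R^d$ contains two points whose difference is some $e_i$. This is true for $d\le7$ and false for $d\ge8$; see \cite{BHMN,M,P}. Although admissible sets lie in $\R^{2d}$, they have the same threshold.

\begin{Cor}\label{twin}
If $d\le7$, every admissible set in $\R^{2d}$ contains two points of the form $(t,\lambda)$ and $(t,\lambda+e_i)$. This fails for every $d\ge8$.
\end{Cor}

\begin{proof}
Let $d\le7$ and let $\Lambda$ be admissible. Since $\Lambda$ is countable, we can choose $c\in(0,1)$ such that $\lambda+ct\ne e_i$ for all $i$ and all $(t,\lambda)\in\Lambda-\Lambda$ with $t\ne0$. By \eqref{shear}, the cubes $S_c\Lambda+[0,1)^{2d}$ induce a cube tiling of the subspace $t=0$. Two of its translation vectors differ by some $e_i$. Thus $\lambda+ct=e_i$ for some $(t,\lambda)\in\Lambda-\Lambda$, and the choice of $c$ forces $t=0$.

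For $d\ge8$, take $\Lambda=\Z^d\times T$, where $T$ is a counterexample to Keller's conjecture.
\end{proof}

\section{Three-dimensional Gabor orthonormal bases}

In this section $r\in\{0,1,2\}^3$. We will prove that the tiling sets for $D_r$ are exactly the members of $\Cl_r$. The first lemma deals with layers.

\begin{Lem}\label{layer}
Let $r_i\ge1$, and suppose that $\ell_i$ is integer-valued on $\Lambda\subset X_r$. Then $\Lambda$ is a tiling set for $D_r$ if and only if each slice $\Lambda\cap\{\ell_i=k\}$, $k\in\Z$, regarded as a subset of $X_{r-e_i}$, is a tiling set for $D_{r-e_i}$.
\end{Lem}

\begin{proof}
For $0\le u<1$, the hyperplane $\ell_i=k+u$ meets exactly the tiles indexed by the $k$th slice. It cuts them in the translates of $D_{r-e_i}$ by the points of that slice, all moved by $u^2/2$ along the $\lambda_i$-axis when $r_i=2$.
\end{proof}

Suppose that all $r_i\ge1$, and use the notation of (B). Three applications of the lemma show that
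\begin{equation}\label{Sigma}
\Sigma=\{(m,\xi): m\in\Z^3,\ \xi\in F_m\}
\end{equation}
is a tiling set for $D_r$ if and only if every $F_m$ is a tiling set for $D_{r'}=[0,1)^s$.

\medskip

Let $\Lambda$ be a tiling set for $D_r$. For $x\in X_r$ and $r_i\ge1$, let $A_i(x)\in[0,1)$ be the fractional part of $\ell_i(z)$, where $z+D_r$ is the tile containing $x$. Let $A$ be the map with components $A_i$. By Lemma \ref{cyl}(i),
\begin{equation}\label{P1}
\text{$A_i$ does not depend on the $i$th block.}
\end{equation}
By Proposition \ref{keller}, for $r\ne0$,
\begin{equation}\label{P2}
\text{any two values of $A$ agree in at least one coordinate.}
\end{equation}

\begin{Lem}\label{majority}
Suppose that $r\ne0$ and that no $A_i$ is constant. Then all $r_i\ge1$, and there is a point $c\in[0,1)^3$ such that every value of $A$ differs from $c$ in at most one coordinate.
\end{Lem}

\begin{proof}
If only one block is nonempty, then $A$ is constant by \eqref{P1}. Suppose that exactly two blocks are nonempty, and that two values $u,u'$ of $A$ have different first coordinates. By \eqref{P2} they have the same second coordinate. Any other value differs from $u$ or from $u'$ in the first coordinate, so it shares this second coordinate. Thus, with two blocks, one of the two components of $A$ is always constant.

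Hence all $r_i\ge1$. Fixing the variables of one block induces a tiling with two blocks, so we have also shown that
\begin{equation}\label{P3}
\text{when the $k$th block is fixed, some $A_j$ with $j\ne k$ is constant.}
\end{equation}

We claim that some two values of $A$ agree in exactly two coordinates. Suppose not, so that values agreeing in two coordinates are equal. Fix the $k$th block, take $j$ as in \eqref{P3}, and let $i$ be the third index. Varying the $i$th block changes neither $A_j$ nor $A_i$, so it does not change $A$. Thus, once one block is fixed, $A$ depends on at most one of the other two.

Since $A$ is not constant, we may relabel the blocks so that $x_1\mapsto A(x_1,y_2,y_3)$ is nonconstant for some $y_2,y_3$. Fixing $x_3=y_3$, we get $A(x_1,x_2,y_3)=A(x_1,y_2,y_3)$ for all $x_1,x_2$. Fixing an arbitrary $x_2$, we then get $A(x_1,x_2,x_3)=A(x_1,x_2,y_3)$ for all $x_1,x_3$. So $A$ depends only on $x_1$, and $A_1$ is constant by \eqref{P1}. This contradiction proves the claim.

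After relabelling, $A$ takes values $(p,c_2,c_3)$ and $(q,c_2,c_3)$ with $p\ne q$. Every value $u$ differs from one of these in the first coordinate, so $u_2=c_2$ or $u_3=c_3$ by \eqref{P2}. For $j=2,3$, let $R_j$ be the set of values $u$ with $u_j\ne c_j$. Both sets are nonempty, since $A_2$ and $A_3$ are not constant.

If $u\in R_2$ and $v\in R_3$, then $u_2\ne c_2=v_2$ and $u_3=c_3\ne v_3$. So $u_1=v_1$ by \eqref{P2}. Hence all elements of $R_2\cup R_3$ have the same first coordinate $c_1$. Each of them differs from $c=(c_1,c_2,c_3)$ in just one coordinate, and the remaining values agree with $c$ in the last two.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thC}]
By Theorem \ref{thB}, it suffices to show that $\Cl_r$ is the family of tiling sets for $D_r$. Both families are invariant under translation. We use induction on $r_1+r_2+r_3$, the case $r=0$ being trivial.

\medskip

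The sets in (A) are tiling sets by Lemma \ref{layer} and the induction hypothesis. Consider the data in (B). By the induction hypothesis, the set $\Sigma$ in \eqref{Sigma} is a tiling set for $D_r$. Let $\Phi:X_r\to X_r$ replace $\lambda_i$ by $\lambda_i-(t_i-\lfloor t_i\rfloor)^2/2$ in each block with $r_i=2$. For $p\in\Sigma$, it maps $p+D_r$ onto $p+[0,1)^{3+s}$. Define
\[
\tilde\alpha(x)=\alpha(\lfloor\ell\rfloor,\xi),\qquad\text{where }(\ell,\xi)=\Phi(x).
\]
Then $\tilde\alpha=\alpha(p)$ on the tile $p+D_r$. Since $\Phi$ acts on each block separately, $\tilde\alpha_i$ does not depend on the $i$th block. Hence each set $\{p\in\Sigma:\alpha_i(p)=a\}$ is an $i$-cylinder.

For $1\le i\le3$ and $0<a<1$ these cylinders are pairwise disjoint, because at most one $\alpha_i(p)$ is nonzero. Sliding each of them by $a$ along the $\ell_i$-axis produces the set in (B). So that set is a tiling set.

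\medskip

Conversely, let $\Lambda$ be a tiling set for $D_r$. If some $A_i$ is constant, then $\ell_i$ is integer-valued on a translate of $\Lambda$. By Lemma \ref{layer} and the induction hypothesis, this translate is of the form (A).

Otherwise Lemma \ref{majority} applies, and after translating $\Lambda$ we may assume that $c=0$. Then at each point at most one $A_i$ is nonzero. So the cylinders
\[
C_{i,a}=\{z\in\Lambda:\ell_i(z)\in a+\Z\},\qquad 1\le i\le3,\quad 0<a<1,
\]
are pairwise disjoint. Slide each $C_{i,a}$ by $-a$ along the $\ell_i$-axis. This gives a tiling set $\Sigma$ of the form \eqref{Sigma}, and $F_m\in\Cl_{r'}$ by the induction hypothesis.

The regions $C_{i,a}+D_r=\{x:A(x)=ae_i\}$ are unchanged by the slides. Thus, if $z\in\Lambda$ has become $(m,\xi)\in\Sigma$, then $A$ takes the same constant value on the new tile as on the old one. This value is $\ell(z)-m$. The new tile contains $\{m\}\times(\xi+[0,1)^s)$.

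Let $\alpha$ be the restriction of $A$ to $\Z^3\times\R^s$. We have shown that $\alpha(m,\cdot)$ is constant on $\xi+[0,1)^s$ and that $z=(m+\alpha(m,\xi),\xi)$. At each point at most one $\alpha_i$ is nonzero, and $\alpha_i$ does not depend on the $i$th block by \eqref{P1}. So $\Lambda$ is of the form (B).
\end{proof}

We end with an example showing that (B) is needed.

\begin{Example}\label{ex}
Read indices modulo $3$. For $n\in\Z^3$, let $\epsilon_i(n)=1$ if $n_{i+1}=0$ and $n_{i+2}\ne0$, and let $\epsilon_i(n)=0$ otherwise. At most one $\epsilon_i(n)$ is nonzero. Taking $F_m=\Z^3$ and $\alpha(m,\xi)=\frac12\epsilon(\lfloor\xi\rfloor)$ in (B), we find that
\[
\Lambda=\{(t,\lambda)=(m+\tfrac12\epsilon(n),\ n):\ m,n\in\Z^3\}
\]
is admissible.

All the time shifts $m$ and $m+e_i/2$ occur. So $\Lambda$ is neither layered nor standard. For the same reason, the basis cannot be split into two nonempty families with essentially disjoint supports, as the mixtures in \cite[Section 3]{GLW} can.

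Nor is $\Lambda$ pseudo-standard for any splitting of the variables. Indeed, let $I$ be a nonempty proper set of indices, and choose $i\in I$ with $i+2\notin I$. The points $(0,0)$ and $(e_i/2,e_{i+2})$ belong to $\Lambda$. Their projections to the blocks in $I$ differ only by $1/2$ in the coordinate $t_i$. By \eqref{zero}, the projection of $\Lambda$ to these blocks is not admissible.
\end{Example}

\end{document}
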